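\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}
\title{Bivector fields and the Hecke correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The moduli space $M$ of stable bundles on a curve $C$ of genus $g$, with fixed determinant and with coprime rank $n$ and degree $d$, carries many holomorphic tensors. If $T$ is its tangent bundle, the integrable system of \cite{H1} provides sections of $\Sym^kT$, and in \cite{H2} Hitchin found sections of $\Lambda^3T$ as well. He also proved that there are no bivector fields: $H^0(M,\Lambda^2T)=0$ when $g>4$. This paper gives a short proof of that theorem. It is valid for all $g\ge 4$, and for $g=3$ if $n\ge 3$.

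The argument in \cite{H2} studies the deformations of certain orthogonal extensions of $T$ by $T^*$. It calls on the results of Lange and Newstead on the universal bundle \cite{LN}, the holonomy of Hermitian--Einstein connections, the Hodge group $H^1(M,\Lambda^2T^*)$, Biswas's calculation of $H^0$ and $H^1$ of $\End T$ \cite{B}, and the determination of all sections of $\Sym^2T$. We shall use none of these. Instead we prove directly that
$$\dim H^0(M,T\otimes T)\le 3g-3.$$
The quadratic Hamiltonians of the integrable system already supply $3g-3$ independent {\it symmetric} tensors, so no room is left for a skew one.

The inequality comes from the Hecke correspondence, a variety which is a bundle of projective spaces in two ways. The tangent sequences of the two projections bound $H^0(M,T\otimes T)$ by three cohomology groups. One is $H^1(C,K^{-1})$, where $K$ is the canonical bundle of $C$. The other two vanish because negative powers of $K$ have no sections.

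The method of comparing the two projections is due to Narasimhan and Ramanan \cite{NR1}, who used it to find $H^i(M,T)$. The material of Section \ref{hecke} is essentially theirs (see also \cite{NR2}), and we include the arguments. Biswas \cite{B} applied the method to $\End T$. Closest to what we do is the paper of Biswas and Rayan \cite{BR}, who use a direct image computed in \cite{B} to find the sections of the bundle called $A\otimes T$ below, over a fixed point of $C$. Our contribution is to let the point move and to bound $H^1$ of this bundle, where the negativity of $K^{-1}$ removes the need to calculate any connecting homomorphism.

\section{The Hecke correspondence}\label{hecke}

\subsection{The construction}

Let $C$ be a smooth complex projective curve of genus $g\ge 3$, and $\xi$ the fixed determinant. We take $n\ge 2$, since otherwise $M$ is a point. Then $M$ is a smooth connected projective variety, so its holomorphic tensors are algebraic, and we work algebraically throughout. There is a universal bundle $U$ on $M\times C$, and we write $\lie g=\End_0U$ for its trace-free endomorphisms. Under the projection to $M$ the direct image of $\lie g$ is zero and the first higher direct image is $T$. A bundle and its pull-backs will be denoted by the same letter.

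Let $p:P\rightarrow M\times C$ be the bundle of lines in $U$. A point of $P$ is a triple $(E,x,\ell)$ with $\ell$ a line in $E_x$. Allowing sections of $E$ a simple pole at $x$ in the direction $\ell$ defines a vector bundle $F\supset E$ with determinant $\xi(x)$. The map $E_x\rightarrow F_x$ has kernel $\ell=F(-x)/E(-x)$, and its image is a hyperplane $H$ with $F_x/H=F/E$. So there are canonical isomorphisms
\begin{equation}
E_x/\ell\cong H,\qquad \ell\cong (F_x/H)\otimes K_x.
\label{fibres}
\end{equation}

Write $\mu$ for degree divided by rank, and let $Y\subset P$ be the set where
\begin{equation}
\mu(G)<d/n\quad\mbox{for every subbundle } 0\ne G\subsetneq F.
\label{stab}
\end{equation}
This is the $(0,1)$-stability of \cite{NR2}. Like stability it is an open condition, and since $\deg F=d+1$ it implies that $F$ is stable. Let $N$ be the moduli space of pairs $(F,x)$ where $F$ satisfies (\ref{stab}) and $\det F\cong\xi(x)$. We have two maps
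$$M\times C\stackrel{p}{\longleftarrow}Y\stackrel{q}{\longrightarrow}N$$
which commute with the projections to $C$.

Conversely, take $(F,x)\in N$ and any hyperplane $H\subset F_x$. The kernel $E$ of $F\rightarrow F_x/H$ has determinant $\xi$ and is stable by (\ref{stab}). With $\ell=\ker(E_x\rightarrow F_x)$ it gives a point of $Y$. The two constructions are mutually inverse and can be carried out in families. Hence $q$ is the bundle of hyperplanes in $F_x$, a $\PP^{n-1}$-bundle which is locally trivial in the \'etale topology.

Let $A$ and $B$ be the tangent bundles along the fibres of $p$ and $q$. Their fibres are $\Hom(\ell,E_x/\ell)$ and $\Hom(H,F_x/H)$, so (\ref{fibres}) gives
\begin{equation}
A\cong B^*\otimes K^{-1},\qquad B\cong A^*\otimes K^{-1}.
\label{dual}
\end{equation}
If $V$ and $W$ are the tangent bundles along the fibres of the smooth maps $Y\rightarrow C$ and $N\rightarrow C$, then the derivatives of $p$ and $q$ give exact sequences on $Y$:
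\begin{gather}
0\rightarrow A\rightarrow V\rightarrow T\rightarrow 0,\label{seqp}\\
0\rightarrow B\rightarrow V\rightarrow W\rightarrow 0.\label{seqq}
\end{gather}

\subsection{A dimension count}

To pass between $Y$ and $P$ we use the cohomological form of Hartogs' theorem \cite{G}: removing a closed subset of codimension at least three from a smooth variety does not change $H^0$ or $H^1$ of a vector bundle.

\begin{prp}\label{codim}
The complement of $Y$ in $P$ has codimension at least $(n-1)(g-2)+1$.
\end{prp}

\begin{prf}
Suppose that $G\subset F$ has rank $r$ and violates (\ref{stab}). Since $E$ is stable, $G\not\subset E$, and so $G+E=F$. Therefore $G'=G\cap E$ is a subbundle of $E$ of degree $\deg G-1$. Moreover $G(-x)\subset G'$ maps onto $F(-x)/E(-x)$, so $\ell\subset G'_x$.

Put $\delta=rd-n\deg G'$, which is the degree of $\Hom(G',E/G')$. Stability of $E$ gives $\delta>0$, and $\mu(G)\ge d/n$ gives $\delta\le n$. In fact $\delta<n$, because $n$ does not divide $rd$.

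For each of the finitely many values of $(r,\delta)$, the pairs $(E,G')$ form an open subset of a relative Quot scheme over $M$. Its Zariski tangent space is $H^1(C,\lie p)$, where $\lie p$ is defined by
$$0\rightarrow\lie p\rightarrow\End_0E\rightarrow\Hom(G',E/G')\rightarrow 0.$$
Since $H^0(C,\lie p)\subset H^0(C,\End_0E)=0$, Riemann--Roch shows that this tangent space has dimension
$$-\chi(\lie p)=\dim M+\delta-r(n-r)(g-1).$$
The choice of $x$ and of $\ell\subset G'_x$ adds $r$ parameters, while $\dim P=\dim M+n$. So the codimension is at least
$$r(n-r)(g-1)-r+(n-\delta)\ \ge\ r(n-r)(g-2)+1\ \ge\ (n-1)(g-2)+1.$$
\end{prf}

\subsection{Direct images}\label{images}

Let $f$ be any $\PP^{n-1}$-bundle and $S$ its tangent bundle along the fibres. Each bundle in the following table has exactly one non-zero direct image $R^if_*$.
$$
\begin{array}{l|c|l}
\mbox{bundle}& i& R^if_*\\ \hline
\OO&0&\OO\\
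S&0&\mbox{the adjoint bundle}\\
S^*&1&\OO\\
S\otimes S^*&0&\OO\\
S^*\otimes S^*\quad (n>2)&2&\OO\\
S^*\otimes S^*\quad (n=2)&1&f_*S
\end{array}
$$
It is enough to check this on a fibre, as a statement about representations of $PGL(n)$, and any one-dimensional representation of this group is trivial. The first three lines are standard. For the next two we use the Euler sequence
$$0\rightarrow S^*\rightarrow\OO(-1)^{\oplus n}\rightarrow\OO\rightarrow 0.$$
After tensoring with $S$, the last two terms have no higher cohomology, and the map on their sections is the quotient $\lie{gl}(n)\rightarrow\lie{pgl}(n)$. This gives the fourth line. If $n>2$ then $\OO(-1)$ and $\OO(-2)$ have no cohomology, and hence neither does $S^*(-1)$. Tensoring with $S^*$ then gives $H^i(S^*\otimes S^*)\cong H^{i-1}(S^*)$, which is the fifth line. Finally, if $n=2$ then $S^*$ is the canonical bundle of the fibre, and the last line follows from Serre duality and the self-duality of the adjoint representation.

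\section{The vanishing theorem}

\begin{thm}
Suppose that $g\ge 4$, or that $g=3$ and $n\ge 3$, and let $d$ be coprime to $n$. Then the moduli space $M$ of stable bundles of rank $n$ on $C$ with fixed determinant of degree $d$ satisfies $H^0(M,\Lambda^2T)=0$.
\end{thm}

\begin{prf}
1. We first take direct images under $p$. The bundles $A$, $T$, $K$ and $B\cong A^*\otimes K^{-1}$ all extend to $P$, and by Proposition \ref{codim} the complement of $Y$ has codimension at least three. So $H^0$ and $H^1$ of their tensor products can be computed on $P$, and from there on $M\times C$ by the table in Section \ref{images}. This gives
\begin{gather}
H^1(Y,A\otimes T)\cong H^1(M\times C,\lie g\otimes T)\cong H^0(M,T\otimes T),\label{AT}\\
H^1(Y,A\otimes B)\cong H^1(M\times C,K^{-1})\cong H^1(C,K^{-1}).\label{AB}
\end{gather}
In each line the second isomorphism comes from projecting to $M$, since neither $\lie g$ nor $K^{-1}$ has sections on a curve $\{E\}\times C$.

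For $k\ge 1$ the bundles $K^{-k}$, $\lie g\otimes K^{-k}$ and $T\otimes K^{-k}$ have no sections on these curves either. In the same way we therefore obtain
\begin{gather}
H^0(Y,K^{-k})=H^0(Y,A\otimes K^{-k})=H^0(Y,T\otimes K^{-k})=0,\label{zero}\\
H^1(Y,B\otimes K^{-k})\cong H^0(M\times C,K^{-k-1})=0.\label{one}
\end{gather}

\vskip .25cm
\noindent 2. Next we take direct images under $q$, using $A\cong B^*\otimes K^{-1}$, to show that
\begin{equation}
H^1(Y,A\otimes W)=0,\qquad H^2(Y,A\otimes A)=0.
\label{errors}
\end{equation}
Here $Y$ itself is the projective bundle, so the table applies in every degree.

Since $W$ and $K$ are pulled back from $N$,
$$H^1(Y,A\otimes W)\cong H^0(N,W\otimes K^{-1})\cong H^0(Y,W\otimes K^{-1}).$$
From (\ref{seqq}) we have an exact sequence
$$H^0(Y,V\otimes K^{-1})\rightarrow H^0(Y,W\otimes K^{-1})\rightarrow H^1(Y,B\otimes K^{-1}).$$
The left hand term is zero by (\ref{seqp}) and (\ref{zero}), and the right hand term by (\ref{one}). This proves the first part of (\ref{errors}).

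For the second part, if $n>2$ then
$$H^2(Y,A\otimes A)\cong H^0(N,K^{-2})\cong H^0(Y,K^{-2}),$$
which is zero by (\ref{zero}). If $n=2$ then
$$H^2(Y,A\otimes A)\cong H^1(N,q_*B\otimes K^{-2})\cong H^1(Y,B\otimes K^{-2}),$$
which is zero by (\ref{one}).

\vskip .25cm
\noindent 3. Now tensor (\ref{seqq}) and (\ref{seqp}) with $A$. By (\ref{errors}), both of the maps
$$H^1(Y,A\otimes B)\rightarrow H^1(Y,A\otimes V)\rightarrow H^1(Y,A\otimes T)$$
are surjective. Hence by (\ref{AT}) and (\ref{AB})
\begin{equation}
\dim H^0(M,T\otimes T)\le\dim H^1(C,K^{-1})=3g-3.
\label{bound}
\end{equation}

A cotangent vector to $M$ at $E$ is a section $\Phi\in H^0(C,\End_0E\otimes K)$. The Hamiltonians of the integrable system are functionally independent \cite{H1}, \cite{BNR}: that is, the map
$$T^*M\rightarrow\bigoplus_{i=2}^nH^0(C,K^i),\qquad \Phi\mapsto(\tr\Phi^2,\dots,\tr\Phi^n)$$
is dominant. In particular the $3g-3$ components of $\tr\Phi^2\in H^0(C,K^2)$ are linearly independent sections of $\Sym^2T$. Since $T\otimes T=\Sym^2T\oplus\Lambda^2T$, the bound (\ref{bound}) forces $H^0(M,\Lambda^2T)=0$.
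\end{prf}

\begin{rmks}

\noindent 1. The proof shows that every section of $T\otimes T$ has the form
$$(\Phi_1,\Phi_2)\mapsto\langle\alpha,\tr\Phi_1\Phi_2\rangle$$
for a unique $\alpha\in H^1(C,K^{-1})$, where the pairing is Serre duality. Thus the equality $\dim H^0(M,\Sym^2T)=3g-3$, which is an ingredient in \cite{H2}, is here a consequence.

\noindent 2. The hypothesis on the genus serves to make the codimension in Proposition \ref{codim} at least three, and we make no claim for $g=2$ or for $g=3$, $n=2$. Some restriction is needed: for $g=n=2$ the moduli space is an intersection of two quadrics in $\PP^5$ and, as noted in \cite{H2}, it has non-zero bivector fields.
\end{rmks}

\begin{thebibliography}{9}

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, {\it J. reine angew. Math.} {\bf 398} (1989), 169--179.

\bibitem{B} I. Biswas, Infinitesimal deformations of the tangent bundle of a moduli space of vector bundles over a curve, {\it Osaka J. Math.} {\bf 43} (2006), 263--274.

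\bibitem{BR} I. Biswas and S. Rayan, A vanishing theorem for co-Higgs bundles on the moduli space of bundles, arXiv:1609.03655.

\bibitem{G} A. Grothendieck, {\it Local cohomology} (notes by R. Hartshorne), Lecture Notes in Mathematics {\bf 41}, Springer (1967).

\bibitem{H1} N. J. Hitchin, Stable bundles and integrable systems, {\it Duke Math. J.} {\bf 54} (1987), 91--114.

\bibitem{H2} N. J. Hitchin, Stable bundles and polyvector fields, in {\it Complex and Differential Geometry}, Springer (2011).

\bibitem{LN} H. Lange and P. E. Newstead, On Poincar\'e bundles of vector bundles on curves, {\it Manuscripta Math.} {\bf 117} (2005), 173--181.

\bibitem{NR1} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of vector bundles over an algebraic curve, {\it Ann. of Math.} {\bf 101} (1975), 391--417.

\bibitem{NR2} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles I, in {\it C. P. Ramanujam -- a tribute}, Springer (1978), 291--345.

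\end{thebibliography}
\end{document}
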